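\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{A Short Proof of the Independence Benchmark for\\ Online Contention Resolution with Vanishing Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit online contention resolution for matchings when edges arrive in an adversarial order and each is active with probability at most $\eps$. Ma, MacRury and Nuti proved that a polytime scheme attains the ``independence benchmark'' $\alpha=(3-\sqrt5)/2\approx0.382$ as $\eps\to0$. They analyze a scheme designed for trees by correlation decay, and then reduce general graphs to locally-tree-like ones. We give a short, self-contained proof that needs no reduction: the tree scheme, run directly on any simple graph, is $(\alpha-O(\eps))$-selectable. The reason is that the edges it is willing to select form a subcritical random graph. The same observation shows that the earlier scheme of Ezra, Feldman, Gravin and Tang also attains the benchmark as $\eps\to0$.
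\end{abstract}

\section{Introduction}

A platform that matches workers to jobs must often commit to a match before it knows which opportunities will come later. A standard approach is to compute a fractional plan that is feasible in expectation, and to round this plan as the uncertainty is resolved. Online contention resolution schemes \citep{FSZ} perform the rounding while retaining a fixed fraction of every planned match.

In this problem, the input is a finite simple graph $G=(V,E)$ and a vector $\bm x\in[0,1]^E$ with
\begin{equation}\label{eq:frac}
\sum_{e\in\partial(v)}x_e\le1\qquad\forall v\in V,
\end{equation}
where $\partial(v)$ is the set of edges at $v$. The edges have independent states $X_e\sim\Ber(x_e)$, and $e$ is \emph{active} if $X_e=1$. An adversary who knows the algorithm fixes an order on $E$ before any randomness is drawn. An \emph{online contention resolution scheme} (OCRS) sees the states in this order, and decides irrevocably on each edge as it arrives. Its output $\M$ must be a matching of active edges. The scheme is \emph{$c$-selectable} if $\Pr[e\in\M]\ge cx_e$ for all $e$, whatever the order.

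Suppose that each edge is selected with probability exactly $cx_e$. Then each vertex is unmatched with probability at least $1-c$. If the two endpoints of an arriving edge behaved independently, we could continue at this rate provided $(1-c)^2\ge c$. This leads to the \emph{independence benchmark} of \citet{EFGT},
\[
\alpha:=\frac{3-\sqrt5}{2},\qquad\text{which satisfies }\alpha=(1-\alpha)^2.
\]
The main theorem of \citet[Theorem~1.1]{MMN} is that a polytime OCRS reaches this benchmark in the \emph{vanishing regime}. That is, it is $(\alpha-f(\eps))$-selectable, where $\eps:=\max_e x_e$ and $f(\eps)\to0$ as $\eps\to0$. Their proof takes several stages to turn small edge values into approximate independence, which prompts our question:
\begin{quote}
\emph{Is there a direct reason why small edge values make two vertices nearly independent?}
\end{quote}

\subsection{Outline of Results}

We prove the theorem of \citet{MMN} in the following stronger form. The scheme is their Tree-OCRS, restated below as Algorithm~\ref{alg:tree}.

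\begin{theorem}\label{thm:main}
Let $G$ be a simple graph, let $\bm x$ satisfy \eqref{eq:frac}, and let $\eps=\max_e x_e$. In every arrival order, the output $\M$ of Algorithm~\ref{alg:tree} satisfies
\[
\bigl|\Pr[e\in\M]-\alpha x_e\bigr|\le270\,\eps\,x_e\qquad\forall e\in E.
\]
In particular, it is a polytime OCRS that is $\alpha$-selectable in the vanishing regime.
\end{theorem}

\citet{MMN} use this scheme as a subroutine, on a random subgraph with modified edge values. Their reduction gives up a $\log^{-1/4}(1/\eps)$ fraction of each $x_e$, whereas the loss in Theorem~\ref{thm:main} is linear in $\eps$. We have not optimized the constant.

Our argument also applies to the OCRS of \citet{EFGT}, which \citet[Section~2]{MMN} set aside as difficult to analyze in this regime. Given a parameter $c$, that scheme selects an active edge $e$ with unmatched endpoints with probability $c/\Pr[\text{both endpoints are unmatched when $e$ arrives}]$. It is well-defined if all of these ratios are at most $1$.

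\begin{theorem}\label{thm:efgt}
In the setting of Theorem~\ref{thm:main}, the OCRS of \citet{EFGT} is well-defined and $c$-selectable whenever $0<c\le\alpha-30\eps$.
\end{theorem}

\textbf{Relation to general edge values.}
Without a bound on $\eps$, \citet{EFGT} showed that their scheme is $0.337$-selectable. \citet{MMG} raised this to $0.344$, and used an input with large edge values to show that the scheme cannot exceed $0.361$. Through stationary schemes, \citet{ANN} obtained $\alpha$ on bipartite graphs, and \citet{RCZZ} obtained $0.3718$ on general graphs. None of these guarantees reaches $\alpha$ on general graphs, and the only earlier proof that we know for the vanishing regime is that of \citet{MMN}. Their paper also contains upper bounds and results for other arrival orders, which we do not revisit.

\textbf{Further related work.}
The strategy of sampling a locally-tree-like subgraph and then proving correlation decay comes from the work of \citet{KLSST} on online edge coloring. For that problem, \citet{BSVW} replaced it by a martingale analysis of a different algorithm. Analyzing contention resolution through the components of a random subgraph appears in \citet{NV}, and in the random-order and free-order results of \citet{MMN}.

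\section{Technical Overview}

The Tree-OCRS flips an independent coin for each edge. Following \citet{MMG}, we say that an edge \emph{survives} if it is active and its coin succeeds. The output is the greedy matching of the surviving edges. On a tree, the coins are calibrated so that each edge $e$ is selected with probability exactly $\alpha x_e$.

\paragraph{The earlier proof.}
\citet[Section~3 and Appendix~A]{MMN} first consider an edge whose $\ell$-neighborhood is a tree. They reduce to a bottom-up arrival order, condition on the boundary of the tree, and show through a recurrence and a pair of extremal product inequalities that the boundary's influence decays with $\ell$. To reach this situation on a general graph, they split each edge state into two rounds of randomness and build a new fractional matching online. A Chernoff bound controls the new fractional matching, and a count of short cycles shows that a given edge is likely to be locally-tree-like.

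\paragraph{Approximate independence.}
A vertex can have one active edge in expectation, which is the critical value for a branching process. Our starting point is that it has at most $4/5$ \emph{surviving} edges in expectation. By a geometric series, the surviving component of a vertex then has expected size at most $5$, and contains any other given vertex with probability at most $5\eps$. Two such components therefore rarely meet. Since the component of a vertex determines whether it is matched, the covariance between any two vertices is $O(\eps)$. We never need the components to be trees.

The covariance estimate (Lemma~\ref{lem:clusters}) uses two standard ideas, for which we claim no novelty. One is path counting in percolation \citep[see][Chapter~1]{Grimmett}. The other is the comparison of two components with independent copies, familiar from moment computations for small components of random graphs \citep{ER}. Our contribution is to notice that the Tree-OCRS is subcritical, so that these ideas apply on $G$ itself.

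\paragraph{Accumulation of errors.}
We must also check that the $O(\eps)$ errors do not build up over time. An arriving edge passes the error of one endpoint to the other, scaled by at most its survival probability. The same bound of $4/5$ therefore closes an induction over the arrivals. This step is an unconditional counterpart of the error recurrences of \citet{KLSST} and \citet{MMN}.

\section{OCRS Positive Results}

Fix the input and the arrival order $e_1,\dots,e_m$. \emph{Time $t$} is the moment after $e_1,\dots,e_t$ have been processed. For $v\in V$ and $0\le t\le m$, define
\[
b_v(t):=1-\alpha\sum_{s\le t:\ e_s\in\partial(v)}x_{e_s}\ \in[1-\alpha,1].
\]
This is the probability with which we would like $v$ to be unmatched at time $t$.

\begin{algorithm}[H]
\caption{Tree-OCRS \citep[Algorithm~1]{MMN}}\label{alg:tree}
\begin{algorithmic}[1]
\State $\M\gets\emptyset$
\For{$t=0,\dots,m-1$, with arriving edge $e=e_{t+1}=(u,v)$}
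\State Draw an independent coin $A_e\sim\Ber(a_e)$, where $a_e:=\alpha/(b_u(t)\,b_v(t))$.
\State Add $e$ to $\M$ if $X_e=A_e=1$ and both $u$ and $v$ are unmatched.
\EndFor
\State \Return $\M$
\end{algorithmic}
\end{algorithm}

\begin{remark}
We have $a_e\le\alpha/(1-\alpha)^2=1$, so the coins are valid. The algorithm uses $O(1)$ arithmetic operations per edge, and needs no knowledge of $\eps$ or of future edges. If only fair random bits are available, round each $a_e$ to within $\eps/m$. Conditional on the edge states, this changes the output with probability at most $\eps$, and so costs at most $\eps$ in selectability.
\end{remark}

The edges survive (that is, $X_e=A_e=1$) independently, with probabilities $y_e:=a_ex_e\le x_e\le\eps$. For $e=e_{t+1}=(u,v)$, the definitions give
\begin{equation}\label{eq:b}
y_e\,b_u(t)\,b_v(t)=\alpha x_e,\qquad\text{and hence}\qquad b_u(t+1)=b_u(t)\bigl(1-y_e\,b_v(t)\bigr).
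\end{equation}
Let $F_v(t)$ be the indicator that $v$ is unmatched at time $t$. We first prove the following proposition, and then deduce Theorem~\ref{thm:main} from it.

\begin{proposition}\label{prop:cov}
For all distinct $u,v\in V$ and all $t$, we have $\bigl|\Cov[F_u(t),F_v(t)]\bigr|\le30\eps$.
\end{proposition}

\subsection{Approximate Independence: Proving Proposition~\ref{prop:cov}}

We begin with the observation that the surviving edges are subcritical.

\begin{lemma}\label{lem:subcritical}
For each $u\in V$, we have $\sum_{e\in\partial(u)}y_e\le4/5$.
\end{lemma}

\begin{proof}
By \eqref{eq:b}, the arrival of $e\in\partial(u)$ multiplies $b_u$ by at most $1-(1-\alpha)y_e\le\exp(-(1-\alpha)y_e)$. Since $b_u(0)=1$ and $b_u(m)\ge1-\alpha$,
\[
\sum_{e\in\partial(u)}y_e\le\frac1{1-\alpha}\ln\frac1{1-\alpha}<1.62\cdot0.49<\frac45.\qedhere
\]
\end{proof}

The next lemma concerns random graphs only.

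\begin{lemma}\label{lem:clusters}
Let $H$ be a random graph on $V$ that contains each $e\in E$ independently with probability $z_e\le\eps$, where $\sum_{e\in\partial(w)}z_e\le4/5$ for all $w\in V$. Let $C_w$ be the component of $w$ in $H$, viewed as a subgraph of $G$. Then, for distinct $u,v\in V$ and any $\{0,1\}$-valued functions $g$ and $h$,
\[
\bigl|\Cov[g(C_u),h(C_v)]\bigr|\le30\eps.
\]
\end{lemma}

\begin{proof}
Define the weight of a walk in $G$ as the product of $z_e$ over its steps. The walks of length $k$ from a vertex $r$ have total weight at most $(4/5)^k$. For $k\ge1$, those that end at a given vertex $w$ have total weight at most $(4/5)^{k-1}\eps$, because in a simple graph the first $k-1$ steps leave at most one choice for the last. A union bound over paths now gives
\[
\sum_{w\in V}\Pr[w\in C_r]\le5,\qquad\text{and}\qquad\Pr[w\in C_r]\le5\eps\quad\text{for }w\ne r.
\]
Let $C'_v$ be a copy of $C_v$ that is independent of $H$. Separating the term $w=u$ from the others,
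\begin{equation}\label{eq:meet}
\Pr[C_u\text{ and }C'_v\text{ share a vertex}]\le\sum_{w\in V}\Pr[w\in C_u]\Pr[w\in C_v]\le5\eps+5\eps\cdot5=30\eps.
\end{equation}

Next, let $K\ni u$ and $L\ni v$ be vertex-disjoint connected subgraphs of $G$. The event $C_u=K$ says that the edges of $K$ are present and all other edges touching $K$ are absent, and likewise for $C_v=L$. The only edges constrained by both events are those joining $K$ to $L$, and both events require them to be absent. Thus,
\begin{equation}\label{eq:disjoint}
\Pr[C_u=K,\ C_v=L]\ge\Pr[C_u=K]\Pr[C_v=L],
\end{equation}
as the two sides differ only in that each joining edge contributes the factor $1-z_e$ once on the left and twice on the right. Multiply \eqref{eq:disjoint} by $g(K)h(L)$, and sum over all vertex-disjoint pairs $(K,L)$. By \eqref{eq:meet}, the pairs omitted on the right have total probability at most $30\eps$, so
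\[
\E[g(C_u)h(C_v)]\ge\E[g(C_u)]\,\E[h(C_v)]-30\eps.
\]
Applying this to $1-h$ in place of $h$ bounds the covariance from above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $H$ consist of the surviving edges among $e_1,\dots,e_t$. By Lemma~\ref{lem:subcritical}, it satisfies the hypotheses of Lemma~\ref{lem:clusters}, with $z_e=y_e$ for these $t$ edges and $z_e=0$ for the rest. The matching at time $t$ is the greedy matching of $H$ in a fixed order, and the greedy algorithm acts on each component separately. Hence $F_u(t)$ is a function of $C_u$, and $F_v(t)$ is a function of $C_v$.
\end{proof}

\subsection{Accumulation of Errors: Proving Theorem~\ref{thm:main}}

Let $q_v(t):=\E[F_v(t)]$, and define the error $d_v(t):=q_v(t)-b_v(t)$. Consider an edge $e=e_{t+1}=(u,v)$, and omit the argument $t$ from all quantities at time $t$. Set $\kappa_e:=\Cov[F_u,F_v]$, so that $|\kappa_e|\le30\eps$ by Proposition~\ref{prop:cov}. The survival of $e$ is independent of the past, so $\Pr[e\in\M]=y_e(q_uq_v+\kappa_e)$. Subtracting $\alpha x_e=y_eb_ub_v$ yields
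\begin{equation}\label{eq:edge}
\Pr[e\in\M]-\alpha x_e=y_e\,(b_vd_u+q_ud_v+\kappa_e).
\end{equation}

\begin{lemma}\label{lem:error}
For all $w\in V$ and all $t$, we have $|d_w(t)|\le120\eps$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that, for all $w\in V$,
\begin{equation}\label{eq:induction}
|d_w(t)|\le150\eps\sum_{s\le t:\ e_s\in\partial(w)}y_{e_s}.
\end{equation}
The right-hand side is at most $120\eps$ by Lemma~\ref{lem:subcritical}. At time $0$, both sides vanish.

Assume \eqref{eq:induction} at time $t$, and let $e=e_{t+1}=(u,v)$. Only the errors of $u$ and $v$ can change, and by symmetry it suffices to consider $u$. The arrival decreases $q_u$ by $\Pr[e\in\M]$ and decreases $b_u$ by $\alpha x_e$. By \eqref{eq:edge},
\[
d_u(t+1)=(1-y_eb_v)\,d_u-y_e\,(q_ud_v+\kappa_e).
\]
Both $1-y_eb_v$ and $q_u$ lie in $[0,1]$, and $|d_v|\le120\eps$ by the induction hypothesis. Therefore $|d_u(t+1)|\le|d_u|+y_e(120\eps+30\eps)$, which gives \eqref{eq:induction} at time $t+1$.
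\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:edge} and Lemma~\ref{lem:error},
\[
\bigl|\Pr[e\in\M]-\alpha x_e\bigr|\le y_e\,(120\eps+120\eps+30\eps)\le270\,\eps\,x_e.\qedhere
\]
\end{proof}

\subsection{The OCRS of Ezra et al.: Proving Theorem~\ref{thm:efgt}}

This scheme is Algorithm~\ref{alg:tree} with $a_e$ replaced by $a'_e:=c/p_e$, where $p_e$ is the probability, in its own execution, that both endpoints of $e$ are unmatched when $e$ arrives. We compare the two sets of coins.

\begin{proof}[Proof of Theorem~\ref{thm:efgt}]
We show by induction over the arrivals that $p_e>0$ and $a'_e\le a_e$. This suffices, since then $a'_e\le1$ and $e$ is selected with probability $x_ea'_ep_e=cx_e$.

Let $e=e_{t+1}=(u,v)$, and assume the claim for all earlier edges $f$. Each such $f$ is selected with probability $cx_f\le\alpha x_f$, so each vertex $w$ is unmatched at time $t$ with probability at least $b_w(t)$. The numbers $a'_f$ are deterministic, so the earlier edges survive independently, with probabilities $a'_fx_f\le y_f$. Lemmas~\ref{lem:subcritical} and~\ref{lem:clusters} thus apply as in the proof of Proposition~\ref{prop:cov}. Using $b_u(t)b_v(t)\ge\alpha$, we get
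\[
p_e\ge b_u(t)b_v(t)-30\eps\ge\Bigl(1-\frac{30\eps}{\alpha}\Bigr)b_u(t)b_v(t)\ge\frac c\alpha\,b_u(t)b_v(t)=\frac c{a_e}.
\]
Hence $p_e>0$ and $a'_e\le a_e$.
\end{proof}

\end{document}
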